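\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\mathbb Q_\ell}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\title{Point counts of Fourier--Mukai partners\\ in arbitrary characteristic}
\author{Claude}
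\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that, in any characteristic, a derived equivalence of smooth projective varieties is generically a family of equivalences between varieties with torsion canonical class. Over $\F_q$, we deduce that derived equivalent $n$-folds of canonical or anticanonical Iitaka dimension at least $n-3$ have the same number of points modulo $q$. If this Iitaka dimension is at least $n-1$, their zeta functions agree, except possibly for non-reduced fibrations in characteristics $2$ and $3$.
\end{abstract}

\section{Introduction}
Two smooth projective varieties $X$ and $Y$ over a field $k$ are \emph{Fourier--Mukai partners} if there is a $k$-linear exact equivalence $\Phi\colon D^b(X)\to D^b(Y)$. A basic problem is to understand how $X$ and $Y$ are related. For complex surfaces this was settled in \cite{BM01,Ka02}: non-trivial partners occur only for K3 surfaces, abelian surfaces and elliptic fibrations. Uehara and Watanabe \cite{UW23} describe the partners of elliptic surfaces of non-zero Kodaira dimension in every characteristic. In higher dimensions over $\mathbb C$, Toda \cite{To06} shows that $\Phi$ is compatible with the pluricanonical maps away from their base loci.

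Orlov \cite{Or05} conjectures that partners have isomorphic rational motives. Over a finite field, this predicts that they have the same zeta function. The prediction was confirmed for K3 surfaces by Lieblich and Olsson \cite{LO15}, and for surfaces, abelian varieties and threefolds by Honigs \cite{Ho15,Ho18}. For varieties of general type it follows from Kawamata's $K$-equivalence argument \cite{Ka02} and Batyrev's integration method \cite{Ba99}. The difficulty in general is that $\Phi$ determines the cohomology only up to Tate twists. See \cite{Ab26a,Ab26b} for recent progress on the parallel problem for Hodge numbers over $\mathbb C$. In positive characteristic, Hodge numbers are not derived invariants \cite{AB21}.

In this article we compare point counts in every dimension. Put
\[
\kappa^{\pm}(X):=\max\{\kappa(X,K_X),\ \kappa(X,-K_X)\}.
\]

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be Fourier--Mukai partners of dimension $n$ over a finite field $\F_q$ of characteristic $p$.
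\begin{enumerate}
\item[(i)] Suppose that $\kappa^\pm(X)\ge n-3$. Then for every $j$, the Frobenius eigenvalues not divisible by $q$ on $H^j(\overline X,\Ql)$ and on $H^j(\overline Y,\Ql)$ coincide, with multiplicities. In particular
\[
\#X(\F_{q^r})\equiv\#Y(\F_{q^r})\pmod{q^r}\qquad\text{for all } r\ge1.
\]
\item[(ii)] Suppose that $\kappa^\pm(X)\ge n-1$. If $p\le3$, suppose also that the generic fiber of the morphism $f$ in Theorem \ref{thm:fibration} is geometrically reduced. Then $X$ and $Y$ have the same zeta function.
\end{enumerate}
\end{theorem}

No minimality, semiampleness or liftability is assumed, and resolution of singularities is not used. Both statements rest on the following description of an arbitrary equivalence.

\begin{theorem}\label{thm:fibration}
Let $\Phi\colon D^b(X)\to D^b(Y)$ be an equivalence of smooth projective varieties over a perfect field $k$. Then there are a smooth affine variety $B$, dense open subsets $X^\circ\subset X$ and $Y^\circ\subset Y$, and flat projective morphisms
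\[
f\colon X^\circ\to B,\qquad g\colon Y^\circ\to B
\]
with $f_*\cO=g_*\cO=\cO_B$, such that the following hold.
\begin{enumerate}
\item[(i)] $\Phi$ restricts to an $\cO(B)$-linear equivalence $D^b(X^\circ)\to D^b(Y^\circ)$, whose kernel has support in $X^\circ\times_BY^\circ$.
\item[(ii)] The canonical bundles of $X^\circ$ and $Y^\circ$ are torsion.
\end{enumerate}
In particular, the generic fibers are derived equivalent over $k(B)$, and their dimension $d$ satisfies $d\le n-\kappa^\pm(X)$.
\end{theorem}

We use the hypotheses on $\kappa^\pm$ in Theorem \ref{thm:main} only to ensure $d\le3$ and $d\le1$ respectively. In positive characteristic the generic fibers are regular, but they may fail to be smooth or even geometrically reduced. So the known results for threefolds cannot be applied fiber by fiber. We therefore extend to such fibers the theorem of Popa and Schnell \cite{PS11} on Picard varieties, in its $\ell$-adic form (Proposition \ref{prop:H1}).

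We do not prove Orlov's prediction in full. Theorem \ref{thm:fibration} says nothing when $K_X$ is torsion, and for non-reduced curve fibers we obtain only the congruence in (i).

The article is organized as follows. In \S\ref{sec:fibration} we prove Theorem \ref{thm:fibration}. In \S\ref{sec:cohomology} we compare the cohomology of the generic fibers. In \S\ref{sec:curves} we study equivalences of regular curves of genus one. In \S\ref{sec:counts} we prove Theorem \ref{thm:main}.

\paragraph{Notation and conventions}
The field $k$ is perfect, and varieties over $k$ are geometrically integral. A bar denotes base change to an algebraic closure. We fix a prime $\ell$ invertible in $k$, and $V_\ell$ denotes the rational Tate module. Frobenius means the geometric Frobenius, and divisibility refers to the ring of algebraic integers. Functors between derived categories are derived, and pull-backs along projections are often omitted. For a perfect complex $E$ on a scheme $Z$, we write $\tr\colon\Ext^i(E,E)\to H^i(Z,\cO_Z)$ for the trace.

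\section{Fibrations attached to derived equivalences}\label{sec:fibration}

\subsection{The support of the kernel}
By Orlov's theorem, $\Phi$ has a kernel $P\in D^b(X\times Y)$, and $\dim X=\dim Y=n$. The two adjoint kernels $P^\vee\otimes\omega_X[n]$ and $P^\vee\otimes\omega_Y[n]$ are both inverse to $P$. This gives an isomorphism
\[
\sigma\colon P\otimes\omega_X\xrightarrow{\ \sim\ }P\otimes\omega_Y,
\]
through which $\Phi$ commutes with the Serre functors, compatibly with Serre duality. We write $\sigma^m$ for its $m$-fold iterate. Put $W:=\Supp P$, with projections
\[
a\colon W\to X,\qquad b\colon W\to Y.
\]
Both are surjective with geometrically connected fibers. See \cite[Chapters 5 and 6]{Hu06} for these facts.

The next lemma is Kawamata's determinant argument \cite{Ka02}, with sections taken into account.

\begin{lemma}\label{lem:det}
Let $\widetilde W$ be the normalization of an irreducible component of $W$. There are an integer $r>0$ and an isomorphism
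\[
\tilde\sigma\colon a^*\omega_X^{r}\xrightarrow{\ \sim\ }b^*\omega_Y^{r}
\]
on $\widetilde W$ with the following property. Let $\theta$ and $\theta'$ be sections of $\omega_X^m$ and $\omega_Y^m$ over open sets $U$ and $U'$, such that $\sigma^m\circ(1_P\otimes\theta)=1_P\otimes\theta'$ on $U\times U'$. Then $\tilde\sigma^m(\theta^r)=\theta'^r$ over $U\times U'$.
\end{lemma}

\begin{proof}
Choose a cohomology sheaf of $P$ whose support contains the component. Let $\mathcal G$ be its pull-back to $\widetilde W$ modulo torsion. It has some rank $r>0$ and is locally free outside codimension two. The map $\sigma$ induces $\mathcal G\otimes a^*\omega_X\cong\mathcal G\otimes b^*\omega_Y$. Take determinants, cancel $\det\mathcal G$, and extend over $\widetilde W$ by normality. The last assertion follows by taking determinants of $1_{\mathcal G}\otimes\theta$ and $1_{\mathcal G}\otimes\theta'$.
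\end{proof}

\subsection{Proof of Theorem \ref{thm:fibration}}\label{subsec:chains}
A \emph{chain of length $l$} is a sequence of geometric points $x_0,y_1,x_1,\dots,y_l,x_l$ with $(x_{i-1},y_i)\in W$ and $(x_i,y_i)\in W$ for all $i$. Being joined by a chain is an equivalence relation on $X$. It is generated by the proper family of connected subschemes $a(b^{-1}(y))$, $y\in Y$.

We apply the quotient theorem of Campana and Koll\'ar--Miyaoka--Mori, in the characteristic free form \cite[Theorem IV.4.16]{Ko96}. For such a relation on a normal proper variety, it gives a dense open set $X^\circ$, a proper morphism $f\colon X^\circ\to B$ and an integer $l$ such that
\begin{equation}\label{eqn:chains}
\begin{minipage}{0.8\textwidth}
every geometric fiber of $f$ is a full equivalence class, and any two of its points are joined by a chain of length $l$.
\end{minipage}
\end{equation}
By Stein factorization we may assume $f_*\cO=\cO_B$. Since \eqref{eqn:chains} describes the fibers intrinsically, $f$ descends from $\overline k$ to $k$ after shrinking $B$. Shrinking further, we assume that $B$ is smooth and affine and that $f$ is flat.

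Each set $a(b^{-1}(y))$ is either contained in $X^\circ$ or disjoint from it. Hence the open set $Y^\circ:=Y\setminus b(a^{-1}(X\setminus X^\circ))$ satisfies
\[
W^\circ:=a^{-1}(X^\circ)=b^{-1}(Y^\circ).
\]
The restrictions of $P$ and of its inverse to $X^\circ\times Y^\circ$ are supported on $W^\circ$, which is proper over both factors. So they are mutually inverse kernels. Write $P^\circ$ for the first. Composition with $P^\circ$, together with $\sigma^m$, gives isomorphisms
\begin{equation}\label{eqn:ring}
H^0(X^\circ,\omega_X^m)\cong\Hom(P^\circ,P^\circ\otimes\omega_X^m)\cong\Hom(P^\circ,P^\circ\otimes\omega_Y^m)\cong H^0(Y^\circ,\omega_Y^m)
\end{equation}
for $m\in\Z$. They form an isomorphism $\theta\mapsto\theta'$ of graded rings.

For $m=0$ we obtain $\cO(B)\cong\cO(Y^\circ)$. This defines a morphism $g\colon Y^\circ\to B$ with $g_*\cO=\cO_B$, for which $\Phi$ is $\cO(B)$-linear. For $u\in\cO(B)$, the function $f^*u-g^*u$ acts as zero on $P^\circ$, and so $W^\circ\subset X^\circ\times_BY^\circ$. Since $W^\circ$ is proper over $B$ and maps onto $Y^\circ$, the morphism $g$ is proper. After shrinking $B$ it is flat. This proves (i).

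Put $F:=k(B)$ and $\eta:=\Spec F$. Tensoring all morphism spaces with $F$, we obtain an $F$-linear equivalence $D^b(X_\eta)\cong D^b(Y_\eta)$.

To prove (ii), put $Z:=X_{\overline\eta}$. It is irreducible, because $F$ is algebraically closed in $k(X)$. The chains of length $l$ starting in $Z$ form a proper $\overline F$-scheme. By \eqref{eqn:chains}, the end points $(e_0,e_l)$ map it onto $Z\times Z$. Choose an irreducible component $T$ which does so. After replacing $T$ by a finite cover, each of the $2l$ maps $T\to W$ lifts to the normalization of a component of $W$. Then Lemma \ref{lem:det} gives
\[
e_0^*\omega_X^r\cong e_l^*\omega_X^r
\]
for some $r>0$. So $e_0^*\omega_X^r$ is trivial on a fiber of $e_l$. This fiber maps onto $Z$, and hence contains an integral subscheme which is generically finite and surjective over $Z$. Descend this subscheme and the trivialization to a finite extension of $F$, and push forward divisors to the regular scheme $X_\eta$. We find that $\omega_X|_{X_\eta}$ is torsion.

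Thus, after shrinking $B$, some $\omega_{X^\circ}^m$ with $m>0$ has a generator $\theta$. By \eqref{eqn:ring}, $\theta'$ generates $\omega_{Y^\circ}^m$. Finally, every section of $\omega_X^{mj}$ with $j\in\Z$ has the form $u\theta^j$ with $u\in\cO(B)$. Hence $\kappa^\pm(X)\le\dim B=n-d$. \qed

\medskip
We keep this notation from now on, and shrink $B$ freely. The schemes $X_\eta$ and $Y_\eta$ are regular and projective, with $H^0(\cO)=F$. If $d\ge1$, the equivalence between them has a kernel
\[
Q\in D^b(X_\eta\times_FY_\eta).
\]
Indeed, by Lunts and Orlov \cite[Corollary 9.13]{LuO10}, this holds for every linear equivalence between the categories of perfect complexes on integral projective schemes of positive dimension over a field. Consequently the equivalence on perfect complexes persists under every extension of $F$.

\section{Cohomology of the generic fibers}\label{sec:cohomology}
In this section $k=\F_q$. We assume that all $R^if_*\Ql$ and $R^ig_*\Ql$ are lisse. Write $\mathsf H^i_X$ for the class of $H^i(X_{\overline\eta},\Ql)$ in the Grothendieck group of $\ell$-adic Galois representations of $F$, and define $\mathsf H^i_Y$ in the same way.

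Since $X^\circ$ is smooth and $f$ is projective, $R^if_*\Ql$ is pure of weight $i$, and the relative hard Lefschetz theorem holds \cite[\S5.4]{BBD82}. Hence
\begin{equation}\label{eqn:HL}
\mathsf H^{d+i}_X(i)=\mathsf H_X^{d-i},\qquad \mathsf H^{d+i}_Y(i)=\mathsf H_Y^{d-i}.
\end{equation}
This does not require the fibers to be smooth.

\subsection{Mukai vectors over the base}

\begin{lemma}\label{lem:mukai}
We have
\[
\sum_i\mathsf H^{2i}_X(i)=\sum_i\mathsf H^{2i}_Y(i),\qquad
\sum_i\mathsf H^{2i+1}_X(i)=\sum_i\mathsf H^{2i+1}_Y(i).
\]
\end{lemma}

\begin{proof}
We work on the smooth total spaces. The kernel $P^\circ$ defines a class in the Grothendieck group of coherent sheaves on $X^\circ\times_BY^\circ$. Let $\tau$ be the Riemann--Roch transformation \cite[\S18]{Fu98}, and put
\[
v(P^\circ):=\mathrm{td}(X)^{-1/2}\,\mathrm{td}(Y)^{-1/2}\cap\tau(P^\circ)\in CH_*(X^\circ\times_BY^\circ)_{\mathbb Q}.
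\]
By the Riemann--Roch theorem with supports, $v$ takes composition of kernels to composition of relative correspondences, and it takes $\cO_\Delta$ to the diagonal. Hence $v(P^\circ)$ is invertible.

A cycle of dimension $n-j$ on $X^\circ\times_BY^\circ$ induces a morphism $Rf_*\Ql\to Rg_*\Ql(j)[2j]$, compatibly with composition \cite[\S2]{CH00}. Taking stalks at $\overline\eta$, we obtain a Galois equivariant isomorphism
\[
\bigoplus_iH^{2i}(X_{\overline\eta},\Ql(i))\cong\bigoplus_iH^{2i}(Y_{\overline\eta},\Ql(i)),
\]
and similarly in odd degrees.
\end{proof}

\subsection{The first cohomology}
For smooth fibers, the next proposition follows from \cite{PS11} and its extension to arbitrary fields in \cite{Ho18}. Our proof starts from Rouquier's idea \cite{Ro11}, as those do.

\begin{proposition}\label{prop:H1}
We have $\mathsf H^1_X=\mathsf H^1_Y$, for every value of $d$.
\end{proposition}

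\begin{proof}
We may assume $d\ge1$. Let $L$ be a separable closure of $F$. Put $S:=X_\eta\otimes L$ and $T:=Y_\eta\otimes L$. These are regular, and $Q$ defines an equivalence $\Psi\colon D^b(S)\to D^b(T)$.

Let $G$ be the identity component of the Zariski closure of $\Pic(S)=\Pic_{S/L}(L)$ in $\Pic_{S/L}$. It is a smooth connected commutative group defined over $F$. Since $\Pic^\tau_{S/L}$ is of finite type, Kummer theory gives
\[
M_S:=H^1(S,\Ql(1))=V_\ell\Pic(S)=V_\ell G.
\]
This module is pure of weight $-1$, so $G_{\overline L}$ contains no non-trivial torus. Define $M_T$ in the same way.

Let $\mathcal N$ be the group of pairs $(\xi,\xi')\in\Pic(S)\times\Pic(T)$ with $Q\otimes\xi\cong Q\otimes\xi'$. It injects into both factors. So $N:=V_\ell\mathcal N$ is a common Galois submodule of $M_S$ and $M_T$, and it suffices to show $M_S/N\cong M_T/N$.

\emph{Step 1. We construct a homomorphism $\rho\colon G\to\Aut_{T/L}$.}
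Choose an \'etale neighborhood $(V,v_0)$ of the identity of $G$ which carries a universal line bundle. Conjugate the corresponding family of tensor functors by $\Psi$. We obtain a kernel on $V\times T\times T$ whose derived restriction to $v_0$ is $\cO_\Delta$. By semicontinuity and the local criterion for flatness, near $v_0$ this kernel is a line bundle on the graph of a family of automorphisms of $T$.

Consider the $\xi\in G(L)$ for which, as kernels,
\begin{equation}\label{eqn:conj}
\Psi\circ(\xi\otimes-)\circ\Psi^{-1}\cong\xi'\otimes\rho(\xi)_*(-)
\end{equation}
for some $\xi'\in\Pic(T)$ and $\rho(\xi)\in\Aut(T)$. They form a subgroup containing the $L$-points of a dense open set, and hence all of $G(L)$. The map $\rho$ is a homomorphism, and it is algebraic near $v_0$. So it is a homomorphism of algebraic groups, and it is Galois equivariant. Let $A$ be its image. By \eqref{eqn:conj} we have
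\[
M_S/N\cong V_\ell A.
\]

Choose $x\in S(\overline L)$ and a point $y\in T(\overline L)$ in the support of $Q_x:=\Psi_{\overline L}(\cO_x)$. Let $o\colon A_{\overline L}\to T_{\overline L}$ be the orbit map of $y$. It induces
\[
o^*\colon M_T\longrightarrow H^1(A_{\overline L},\Ql(1))=(V_\ell A)^\vee(1).
\]
Since $T$ is connected, all orbit maps induce the same $o^*$. So $o^*$ is Galois equivariant.

\emph{Step 2. The map $o^*$ kills $N$.}
Since $\cO_x\otimes\xi\cong\cO_x$, the isomorphism \eqref{eqn:conj} shows that $\Supp Q_x$ is $A$-invariant. So it contains the closure of the orbit of $y$. Let $R$ be the normalization of this closure. Some cohomology sheaf of $Q_x$ has positive rank $r$ on $R$.

For $(\xi,\xi')\in\mathcal N$ we have $Q_x\otimes\xi'\cong Q_x$. Taking determinants as in Lemma \ref{lem:det}, we see that $\xi'^r$ is trivial on $R$. Hence $N$ maps to zero in $V_\ell\Pic(R)=H^1(R,\Ql(1))$. Since $o$ factors through $R$, the claim follows.

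\emph{Step 3. The map $o^*$ is surjective.}
Let $\widetilde T$ be the normalization of $(T_{\overline L})_{\mathrm{red}}$. As $T$ is normal, $\widetilde T\to T$ is a universal homeomorphism. The kernel of the action of $A_{\overline L}$ on $\widetilde T$ is affine, because its reduction acts faithfully on some infinitesimal neighborhood of a point of $T_{\overline L}$.

We now use the theorem of Nishi and Matsumura, in the form \cite[Theorem 2]{Br10}: a normal projective variety with a faithful action of a connected smooth group maps equivariantly to a quotient of the Albanese variety of the group by a finite subgroup scheme. It gives a morphism from $\widetilde T$ to an abelian variety whose composite with the orbit map induces an isogeny on $\Alb(A_{\overline L})$. Since $A_{\overline L}$ contains no non-trivial torus, it has the same first $\ell$-adic cohomology as $\Alb(A_{\overline L})$. So $o^*$ is surjective.

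We have obtained a surjection $M_T/N\to(M_S/N)^\vee(1)$. Exchanging $S$ and $T$ shows that the dimensions agree, so it is an isomorphism. Finally, $M_S/N=V_\ell A$ is the Tate module of an abelian variety over the perfect closure of $F$. A polarization therefore gives $(M_S/N)^\vee(1)\cong M_S/N$.
\end{proof}

\begin{corollary}\label{cor:fibers}
If $d\le3$, then $\mathsf H^i_X=\mathsf H^i_Y$ for all $i$.
\end{corollary}

\begin{proof}
Let $d=3$. By \eqref{eqn:HL}, the two sums in Lemma \ref{lem:mukai} are $2+2\mathsf H^2(1)$ and $2\mathsf H^1+\mathsf H^3(1)$. The Grothendieck group is torsion free, so Proposition \ref{prop:H1} gives the claim for $i\le3$. Then \eqref{eqn:HL} gives the rest. For $d=2$ the sums are $2+\mathsf H^2(1)$ and $2\mathsf H^1$, and we argue in the same way. The case $d\le1$ is immediate.
\end{proof}

\section{Regular curves of genus one}\label{sec:curves}
The following is the Euclidean algorithm familiar from elliptic curves (see \cite{AKW17} for smooth curves over arbitrary fields). We need it for regular curves, together with its effect on $H^1(\cO)$.

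\begin{proposition}\label{prop:curves}
Let $C$ and $C'$ be regular projective curves over a field $L$, with $H^0(\cO)=L$ and trivial dualizing sheaves. Let $\Psi\colon D^b(C)\to D^b(C')$ be an $L$-linear exact equivalence, and suppose $C(L)\neq\emptyset$. Then there is an isomorphism $h\colon C\to C'$ such that
\[
\tr(\Psi e)=\pm h_*e\qquad\text{for } e\in\Ext^1(\cO_C,\cO_C)=H^1(C,\cO_C).
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group of autoequivalences of $D^b(C)$ generated by the shift, tensor products with line bundles, and the spherical twist
\[
T_{\cO}(E)=\mathrm{Cone}\bigl(R\Gamma(C,E)\otimes\cO_C\to E\bigr).
\]
Every element of $\Gamma$ preserves $\tr\colon\Ext^1(E,E)\to H^1(C,\cO_C)$ up to sign. This is clear for the first two kinds of generators. For $T_\cO$ the cone is functorial on the level of complexes, so the trace is additive. The term $R\Gamma(e)\otimes1$ contributes nothing, since $R\Gamma(e)$ is an endomorphism of degree one of a complex of vector spaces.

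On a regular curve, every indecomposable object is a shift of a vector bundle or of a torsion sheaf. Take $x_0\in C(L)$. The functors $T_\cO$ and $\cO(x_0)\otimes-$ act on the pair $(r,\chi)$ of rank and Euler characteristic by
\[
(r,\chi)\mapsto(r-\chi,\chi),\qquad(r,\chi)\mapsto(r,\chi+r).
\]
These generate $\mathrm{SL}_2(\Z)$. Fix a closed point $y_0\in C'$. We can then choose $\gamma\in\Gamma$ such that $\Theta:=\gamma\circ\Psi^{-1}$ sends $\cO_{y_0}$ to an object of rank zero. The endomorphism ring of this object is a field, so it is a shifted skyscraper sheaf. For $y\ne y_0$, the object $\Theta(\cO_y)$ is orthogonal to it. So $\Theta(\cO_y)$ is also a shifted skyscraper sheaf, and distinct points $y$ give distinct supports.

The space $\Hom^\bullet(\Theta(\cO_{C'}),\Theta(\cO_y))$ lies in degree zero and has dimension one over $\End(\Theta(\cO_y))$. Hence $\Theta(\cO_{C'})$ is a shifted line bundle, and all the shifts agree. Changing $\gamma$, we may assume that $\Theta(\cO_{C'})=\cO_C$ and that $\Theta$ sends skyscraper sheaves to skyscraper sheaves. Every skyscraper sheaf on $C$ arises in this way, since the $\cO_y$ form a spanning class.

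An indecomposable object $E$ is a sheaf if and only if the least $i$ with $\Hom(E,\cO_x[i])\ne0$ for some $x$ is zero. So $\Theta$ restricts to an equivalence of the categories of coherent sheaves. By Gabriel's reconstruction theorem, this restriction is $h^*$ for an isomorphism $h\colon C\to C'$. The restriction also determines $\Theta$ on $\Ext^1$ between sheaves. Since $\Psi=\Theta^{-1}\circ\gamma$ and $\gamma(\cO_C)$ is a shifted sheaf, we obtain
\[
\tr(\Psi e)=\pm h_*\tr(\gamma e)=\pm h_*e.\qedhere
\]
\end{proof}

\section{Point counts of Fourier--Mukai partners}\label{sec:counts}
Let $k=\F_q$ again.

\subsection{Proof of Theorem \ref{thm:main} (i)}
We have $d\le3$. For a Frobenius module $M$, let $\langle M\rangle$ be the formal sum of its eigenvalues which are not divisible by $q$. This is additive in short exact sequences.

Put $Z:=X\setminus X^\circ$. Since $X$ is smooth and $Z$ has positive codimension, all eigenvalues on $H^j_{\overline Z}(\overline X,\Ql)$ are divisible by $q$. This is Deligne's integrality theorem with supports; see \cite[Lemma 2.1]{Es06}. The localization sequence and the Leray spectral sequence then give
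\[
\sum_j(-1)^j\langle H^j(\overline X,\Ql)\rangle
=\sum_j(-1)^j\langle H^j(\overline{X^\circ},\Ql)\rangle
=\sum_{i,j}(-1)^{i+j}\langle H^j(\overline B,R^if_*\Ql)\rangle.
\]
The right hand side depends only on the semisimplifications of the lisse sheaves $R^if_*\Ql$. These are determined by the classes $\mathsf H^i_X$. By Corollary \ref{cor:fibers}, we get the same sum for $Y$.

The eigenvalues on $H^j(\overline X,\Ql)$ and on $H^j(\overline Y,\Ql)$ have absolute value $q^{j/2}$. So we can separate the degrees, and
\[
\langle H^j(\overline X,\Ql)\rangle=\langle H^j(\overline Y,\Ql)\rangle
\]
for every $j$. The congruence follows from the Lefschetz trace formula. \qed

\subsection{Comparison of volume forms}
From now on assume $d\le1$. Then the dualizing sheaf of $X_\eta$ is trivial. Indeed, for $d=1$ it has degree zero, and it has a non-zero section by Riemann--Roch. So we may choose a generator $\theta$ of $\omega_{X^\circ}$, with corresponding generator $\theta'$ of $\omega_{Y^\circ}$ under \eqref{eqn:ring}. Choose also a generator $\beta$ of $\omega_B$, and write
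\[
\theta=\vartheta\otimes f^*\beta,\qquad\theta'=\vartheta'\otimes g^*\beta,
\]
where $\vartheta$ and $\vartheta'$ generate the relative dualizing sheaves. Let $\Tr_f$ and $\Tr_g$ be the trace maps of Grothendieck duality.

\begin{lemma}\label{lem:trace}
For $e\in\Ext^d(\cO_{X^\circ},\cO_{X^\circ})$ we have
\[
\Tr_g\bigl(\tr(\Phi e)\,\vartheta'\bigr)=\pm\Tr_f(e\,\vartheta)\quad\text{in }\cO(B).
\]
\end{lemma}

\begin{proof}
For $E\in D^b(X^\circ)$ and $e\in\Ext^d(E,E)$, put $t(e):=\Tr_f(\tr(e)\vartheta)$. Define $t'$ on $Y^\circ$ in the same way. We compare $t(e)$ and $t'(\Phi e)$ at a closed point $z\in B$.

Shrink $B$ around $z$ so that its ideal is generated by $s_1,\dots,s_c$, where $c=n-d$. Let $E_z$ be the iterated cone of $s_1,\dots,s_c$ on $E$, with the natural maps
\[
E\xrightarrow{\ \iota\ }E_z\xrightarrow{\ \delta\ }E[c].
\]
Since $\Phi$ is exact and $\cO(B)$-linear, induction on the cones gives an isomorphism $\Phi(E_z)\cong(\Phi E)_z$ compatible with $\iota$ and $\delta$.

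The object $E_z$ has proper support, so it belongs to $D^b(X)$. Consider
\[
\theta\circ\iota\circ e\circ\delta\colon E_z\longrightarrow E_z\otimes\omega_X[n].
\]
By the transitivity of trace maps, its Serre trace is, up to a universal sign,
\[
\Tr_{k(z)/k}\Bigl(t(e)\,\frac{\beta}{ds_1\wedge\dots\wedge ds_c}\,(z)\Bigr).
\]
The same formula holds on $Y$. Now $\Phi$ preserves Serre traces and takes $\theta$ to $\theta'$. So the expression above is unchanged when we replace $t(e)$ by $\pm t'(\Phi e)$. Apply this to $ue$ for all $u\in\cO(B)$. Since $k(z)/k$ is separable, we get $t(e)(z)=\pm t'(\Phi e)(z)$. As $z$ is arbitrary, the lemma follows.
\end{proof}

Fix $r\ge1$, and put $K:=\F_{q^r}((t))$ with its normalized absolute value. A point $x\in X(\overline K)$ extends uniquely over the valuation ring of $\overline K$. This gives a lattice in $x^*\omega_X$, and hence a norm $\|\cdot\|$. The same applies to $Y$.

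\begin{lemma}\label{lem:norm}
There is a function $\varphi\colon B(K)\to\mathbb R_{>0}$ such that
\[
\|\theta(x)\|=\varphi(f(x)),\qquad\|\theta'(y)\|=\varphi(g(y))
\]
for all $x\in X^\circ(K)$ and $y\in Y^\circ(K)$.
\end{lemma}

\begin{proof}
A point $(x,y)\in W^\circ(\overline K)$ lifts to the normalization $\widetilde W$ of a component of $W$. The isomorphism $\tilde\sigma$ of Lemma \ref{lem:det} is defined on all of the proper $k$-scheme $\widetilde W$, so it preserves the norms. Hence $\|\theta(x)\|=\|\theta'(y)\|$.

By \eqref{eqn:chains}, it follows that $\|\theta\|$ is constant on $X_z(\overline K)$ for each $z\in B(K)$. Let $\varphi(z)$ be its value. Every $y\in Y_z(\overline K)$ belongs to a pair $(x,y)\in W^\circ$, and then $f(x)=z$. This gives the second equality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (ii)}
A regular projective curve of arithmetic genus one with $H^0(\cO)=F$ is smooth when $p\ge5$ \cite{PW22}. So under our hypotheses $X_\eta$ is geometrically reduced for every $p$.

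\begin{claim}\label{cla:iso}
The scheme $Y_\eta$ is geometrically reduced. Over each of the fields $k(X)$ and $k(Y)$, there is an isomorphism $h$ from $X_\eta$ to $Y_\eta$ with $h^*\vartheta'=\pm\vartheta$.
\end{claim}

\begin{proof}
If $d=0$, then $X_\eta=Y_\eta=\Spec F$, and Lemma \ref{lem:trace} with $e=1$ gives $\vartheta'=\pm\vartheta$.

Let $d=1$. The extension $L:=k(X)$ of $F$ is separable, so both curves remain regular over $L$. Moreover $X_\eta$ has a tautological $L$-point. Apply Proposition \ref{prop:curves} to the equivalence with kernel $Q\otimes L$. We get an isomorphism $h$, and Lemma \ref{lem:trace} shows that $h^*\vartheta'$ and $\pm\vartheta$ define the same linear form on $H^1(\cO)$. So they are equal by Serre duality. In particular $Y_\eta$ is geometrically reduced, and we may exchange the roles of $X$ and $Y$.
\end{proof}

We now integrate along the fibers, in the manner of \cite{Ba99,GWZ20}. For $z\in B(K)$ put
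\[
\vol(X_z):=\int_{X_z^{\mathrm{sm}}(K)}|\vartheta|\in[0,\infty],
\]
where $X_z^{\mathrm{sm}}$ is the smooth locus. Define $\vol(Y_z)$ using $\vartheta'$.

\begin{claim}\label{cla:vol}
We have $\vol(X_z)=\vol(Y_z)$ for almost all $z\in B(K)$.
\end{claim}

\begin{proof}
The variety $B$ has countably many proper closed subvarieties, and the $K$-points of each have measure zero. So almost every $z$ is given by an embedding $F\hookrightarrow K$. Fix such a point $z$. If neither fiber has a smooth $K$-point, both volumes vanish. By symmetry we may therefore suppose $X_z^{\mathrm{sm}}(K)\ne\emptyset$.

Some point of this set lies over the generic point of $X$. This is clear for $d=0$. For $d=1$ the set is uncountable, whereas only countably many of its points lie over closed points of $X_\eta$. Hence $F\hookrightarrow K$ extends to $k(X)\hookrightarrow K$. Claim \ref{cla:iso} then gives an isomorphism $X_z\cong Y_z$ which preserves the measures.
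\end{proof}

By Weil's formula, the measure $|\theta|/\|\theta\|$ on $X(K)$ has total mass $q^{-rn}\#X(\F_{q^r})$. Both $f$ and $g$ are smooth on dense open subsets, whose complements have measure zero. So Lemma \ref{lem:norm}, Claim \ref{cla:vol} and Fubini's theorem give
\[
\frac{\#X(\F_{q^r})}{q^{rn}}
=\int_{B(K)}\frac{\vol(X_z)}{\varphi(z)}\,|\beta|
=\int_{B(K)}\frac{\vol(Y_z)}{\varphi(z)}\,|\beta|
=\frac{\#Y(\F_{q^r})}{q^{rn}}.
\]
Since $r$ is arbitrary, the zeta functions agree. \qed

\begin{remark}
Quasi-elliptic fibers are allowed in this proof. Geometrically non-reduced regular curves of genus one also exist in characteristics $2$ and $3$. For those, $f$ is nowhere smooth, so the use of Fubini's theorem breaks down. We do not know whether the zeta functions agree in that case.
\end{remark}

\end{document}
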